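\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Remarks on the largest crosstalk that a Bell test can tolerate} \\[18pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The exact amount of crosstalk which a classical system needs to imitate quantum correlations is determined. It suffices that a change of the distant setting alters each local outcome with probability at most $(\sqrt2-1)/4$, and no smaller number will do. This holds for the correlators of any number of dichotomic observables in any dimension, and for the complete statistics if one system is a qubit. Hence no test in these classes tolerates more crosstalk than the CHSH test.
\end{abstract}

In a note \cite{Alicki} on the Bell experiment with Josephson phase qubits \cite{Nature}, the classical limit of the Clauser-Horne-Shimony-Holt (CHSH) signal was corrected to $|S|\le 2+\sum\eta_{xy}$, where $\eta_{xy}$ are trace-norm errors. Their sum was then estimated heuristically by the observed crosstalk parameters. Rigorous corrections for signalling have since been derived in several frameworks \cite{Hall,SPM,DK,Vallee}, and recently Maquedano et al.\ \cite{Maq} gave a corrected bound for every correlation inequality and a linear program for any given data. These results evaluate a test that has already been chosen. They do not say how much crosstalk the best test can survive, when the state, the dimension and the number of settings are free. Here I answer this question for the model of \cite{DK,Maq}. The main conclusion is that the threshold is exactly
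\begin{equation}
\eps=\frac{\sqrt2-1}{2}=0.20710\dots ,
\end{equation}
the value supplied by the corrected CHSH inequality. The proof is an explicit classical model which works for all settings at once.
\par
Let the systems $A$ and $B$ have finitely many settings $x$ and $y$, with outcomes $\pm1$. A \emph{classical model with crosstalk} is a family of random variables $A_{xy},B_{xy}=\pm1$ on one probability space, the space of hidden variables. Its \emph{hidden crosstalk parameters} are
\begin{equation}
\Delta_x=\max_{y,y'}\av{|A_{xy}-A_{xy'}|}\ ,\qquad \Delta_y=\max_{x,x'}\av{|B_{xy}-B_{x'y}|}\ ,
\end{equation}
and $\Delta$ denotes the largest of them. Thus $\Delta/2$ bounds the probability that changing the distant setting changes an outcome, and $\Delta=0$ defines a \emph{local} model.\footnote{This probability is the ``degree of nonlocality'' of Valentini \cite{Val}. In the notation of \cite{Maq}, $\Delta_x=2\max_{y,y'}\alpha^{0x}_{yy'}$. The observed parameters of \cite{Alicki}, $\delta_x=|\av{A_{xb}}-\av{A_{xb'}}|$ and similarly $\delta_y$, satisfy $\delta_\mu\le\Delta_\mu$.} For $x=a,a'$ and $y=b,b'$, replacing $A_{xb'}$ by $A_{xb}$ and $B_{a'y}$ by $B_{ay}$ gives a local model. One obtains the known bound \cite{DK,Maq}
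\begin{equation}
|S|\le 2+\sum_{\mu=a,a',b,b'}\Delta_\mu\le 2+4\Delta\ .
\label{chsh}
\end{equation}
So the two-qubit value $S=2\sqrt2$ requires $\Delta\ge\eps$. I prove the converse in the following form.

\medskip
\noindent (I) \emph{For every bipartite quantum state, in any dimension, and any finite families of dichotomic observables $Z_A^x,Z_B^y$, there is a classical model with $\Delta\le\eps$, unbiased outcomes, and $\av{A_{xy}B_{xy}}=\mathrm{Tr}(\rho Z_A^xZ_B^y)$ for all $x,y$.}

\medskip
\noindent (II) \emph{If one of the two systems is a qubit, there is a classical model with $\Delta\le\eps$ which reproduces the complete joint distributions, marginals included. This holds for every state and all two-outcome measurements, sharp or not.}

\medskip
\noindent By (\ref{chsh}), the constant cannot be lowered in either statement.
\par
It is useful to see first what standard arguments give. By Tsirelson's theorem \cite{Tsi}, the quantum correlation matrices are exactly the matrices $\bm x\cdot\bm y$, where the settings are represented by unit vectors in some $\mathbb R^n$. For a standard Gaussian vector $\bm g$ and unit vectors at angle $\theta$,
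\begin{equation}
\Pr[\sgn(\bm g\cdot\bm x)\ne\sgn(\bm g\cdot\bm y)]=\theta/\pi\ .
\label{hyper}
\end{equation}
Hence the local \emph{hemisphere model} $\sgn(\bm g\cdot\bm x),\sgn(\bm g\cdot\bm y)$ misses the quantum correlators by at most
\begin{equation}
\bar\eps=\max_{0\le\theta\le\pi}\Big|\cos\theta-1+\frac{2\theta}{\pi}\Big|=0.21051\dots ,
\end{equation}
the maximum being attained at $\theta_*=\arcsin(2/\pi)$; compare \cite{CHTW,Llamas}. Correcting these errors gives (I) with $\bar\eps$ in place of $\eps$. The remaining gap cannot be closed by choosing a better local model, nor by crosstalk in one direction, for which (\ref{chsh}) would require only $\Delta_y\ge2\eps$. Indeed:

\medskip
\noindent (III) \emph{The smallest $\eta$ such that every quantum correlation matrix is within $\eta$ of a local one in each entry is $\bar\eps$. If all $\Delta_x$ vanish, the smallest bound on the $\Delta_y$ which allows every quantum correlation matrix is $2\bar\eps$.}

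\medskip
\noindent The model for (I) must therefore use the crosstalk in both directions. It does so in a rare branch where the outcomes are computed from the plane spanned by both vectors.\footnote{Rapidly oscillating strategies on a circle occur in \cite{Globe}, and Avidor and Zwick \cite{AZ} mixed a higher harmonic into the rounding of planar vectors. Rounding of tensor powers goes back to Krivine \cite{Kri}. The step added here is a harmonic attached to each pair of settings, together with an estimate for pairs in different planes. For a different resource, measurement dependence, Hall \cite{Hall2} gave a singlet model which meets the CHSH lower bound.}
\par
The proofs use an elementary \emph{adjustment}. Suppose that a pair $(A,B)$ has the moments $\av A,\av B,\av{AB}$, and that a target probability distribution on $\{\pm1\}^2$ has moments larger by $d_A,d_B,d_{AB}$. With additional randomness one can change the pair so that it has the target distribution and
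\begin{equation}
\Pr[A\text{ is changed}]\le\max\Big\{\frac{|d_A|}{2},\frac{|d_{AB}|}{4}\Big\}\ ,
\label{adjust}
\end{equation}
with the analogous bound for $B$. To see this, write the difference of the two distributions at the point $(\alpha,\beta)$ as
\[
\tfrac14\alpha\big(d_A+\tfrac12\beta d_{AB}\big)+\tfrac14\beta\big(d_B+\tfrac12\alpha d_{AB}\big)\ .
\]
This describes a flow along the edges of the square. The first term runs along the two edges which change $\alpha$, and its total size is the right-hand side of (\ref{adjust}). The second term runs along the other two edges. Decompose the flow into cycles, which are discarded, and paths from points of surplus to points of deficit. Moving probability along these paths proves the claim. The adjustment will be made separately for each pair of settings, with its randomness included in the hidden variable.
\par
To construct the model, put
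\begin{equation}
p=\frac14\Big(\frac{\pi}{2\sqrt2}-1\Big)=0.027680\dots ,\qquad \omega=1-p-\frac1{20}\ ,
\end{equation}
\begin{equation}
R(\theta)=\frac{(1-p)\theta}{\pi}-\sin^2\frac\theta2\ ,\qquad 0\le\theta\le\frac\pi2\ .
\end{equation}
The function $R$ is concave, with its maximum at $\sin\theta=2(1-p)/\pi$, and
\begin{equation}
-0.014<R<0.0994\ ,\qquad |dR/d\theta|<0.31\ .
\label{range}
\end{equation}
A party with vector $\bm u$, whose partner has the vector $\bm v$, replaces $\bm v$ by $-\bm v$ if $\bm u\cdot\bm v<0$. It writes the result as $\cos\theta\,\bm u+\sin\theta\,\bm t$, where $0\le\theta\le\pi/2$ and $\bm t$ is a unit vector orthogonal to $\bm u$. Both parties obtain the same $\theta$. For $\theta\ge0.1$ define
\begin{equation}
r=\frac{\pi R(\theta)}{2\omega}\ ,\qquad \zeta=e^{-i\theta/2}\,\frac{\bm u+i\bm t}{\sqrt2}\ ,\qquad V(\bm u,\bm v)=\sqrt2\,\mathrm{Im}\,\zeta^{\otimes5}\ .
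\end{equation}
The hidden variable contains standard Gaussian vectors $\bm g\in\mathbb R^n$ and $G\in(\mathbb R^n)^{\otimes5}$, and an independent choice of one of three branches.
\begin{itemize}
\item[(a)] With probability $p$, the outcomes of $A$ and $B$ are $\sgn(G\cdot V(\bm x,\bm y))$ and $-\sgn(G\cdot V(\bm y,\bm x))$.
\item[(b)] With probability $\omega$, each party outputs $\sgn\big(\bm g\cdot(\cos r\,\bm u+\sin r\,\bm t)\big)$.
\item[(c)] With probability $1/20$, each party outputs $\sgn(\bm g\cdot\bm u)$.
\end{itemize}
For $\theta<0.1$ take instead $r=0$, and in (a) let the outcomes be a shared fair sign and the same sign times $\sgn(\bm x\cdot\bm y)$. Branch (c) is needed only for (II). All outcomes are unbiased.
\par
Consider the correlators of this model. If $\bm x\cdot\bm y\ge0$, exchanging the two vectors conjugates $\zeta$, so $V(\bm y,\bm x)=-V(\bm x,\bm y)$ and the outcomes in (a) agree. In (b) the vectors are rotated towards each other, each by the signed angle $r$. For $\theta\ge0.1$ the angle between them becomes
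\[
\theta-2r=\frac{\pi}{\omega}\Big(\sin^2\frac\theta2-\frac{\theta}{20\pi}\Big)\in[0,\pi]\ .
\]
By (\ref{hyper}) the outcomes differ with total probability
\[
\frac{\omega(\theta-2r)}{\pi}+\frac{\theta}{20\pi}=\sin^2\frac\theta2\ ,
\]
which is the quantum value. For $\theta<0.1$ they differ with probability $(1-p)\theta/\pi$. If $\bm x\cdot\bm y<0$, the oddness $V(-\bm u,-\bm v)=-V(\bm u,\bm v)$ shows that the product of the outcomes is opposite to that for $(\bm x,-\bm y)$, and the same is true in (b) and (c). Therefore the error $e_{xy}=|\av{A_{xy}B_{xy}}-\bm x\cdot\bm y|$ vanishes for $\theta\ge0.1$ and equals $2R(\theta)$ for $\theta<0.1$. The essential property of the model is
\begin{equation}
\Pr[A_{xy}\ne A_{xy'}]+\frac{e_{xy}+e_{xy'}}{4}\le\frac\eps2\qquad\text{for all }x,y,y'\ .
\label{key}
\end{equation}
The same then holds for $B$, whose rule differs only by $G\to-G$. Adjusting each pair of outcomes to the distribution $(1+\alpha\beta\,\bm x\cdot\bm y)/4$, one obtains (I) from (\ref{adjust}) and (\ref{key}).
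\par
To prove (\ref{key}), let $\theta,r,\bm t,\zeta$ and $\theta',r',\bm t',\zeta'$ be computed by $A$ for $y$ and $y'$. If one angle, say $\theta$, is below $0.1$, the left-hand side is at most
\[
p+\tfrac12\big(R(\theta)+|R(\theta')|\big)<0.028+\tfrac12(0.031+0.0994)<\eps/2\ .
\]
Otherwise both errors vanish. Introduce
\[
\sigma=\frac{\theta+\theta'}2\ ,\quad \tau=\frac{\theta-\theta'}2\ ,\quad c=\frac{1+\bm t\cdot\bm t'}2\ ,\quad w=1-c\ ,
\]
\[
P=\frac{R(\theta)+R(\theta')}2\ ,\qquad D=\frac{R(\theta)-R(\theta')}2\ .
\]
The angle $\gamma$ between the two vectors used by $A$ in (b) satisfies
\[
\cos\gamma=w\cos(r+r')+c\cos(r-r')\ .
\]
The function $z\mapsto\cos\sqrt z$ is convex and decreasing on $[0,\pi^2]$, so $\gamma^2\le w(r+r')^2+c(r-r')^2$. Thus branch (b) contributes at most
\begin{equation}
N=\sqrt{wP^2+cD^2}\ .
\end{equation}
For branch (a), the bilinear scalar products are $\zeta\cdot\bar\zeta'=ce^{-i\tau}$ and $\zeta\cdot\zeta'=we^{-i\sigma}$. Hence the $V$'s are unit vectors with scalar product
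\begin{equation}
k=\mathrm{Re}\big[(\zeta\cdot\bar\zeta')^5-(\zeta\cdot\zeta')^5\big]=c^5\cos5\tau-w^5\cos5\sigma\ .
\end{equation}
Branch (c) contributes nothing. With $j=p/\pi=0.0088108\dots$ it remains to show that
\begin{equation}
N+j\arccos k\le\frac\eps2=R_0+\frac p4\ ,\qquad R_0=R(\pi/4)=0.096633\dots
\label{ineq}
\end{equation}
Equality holds in the CHSH configuration $\theta=\theta'=\pi/4$, $c=0$. The value of $p$ was chosen to make the left-hand side stationary there as a function of $\sigma$.
\par
I first reduce (\ref{ineq}) to a simpler inequality. It is evident for $N\le0.075$, because $j\arccos k\le p$. Assume therefore $N>0.075$. By (\ref{range}) one has $P>-0.014$, $|D|<0.057$ and $P+|D|<0.0994$. It follows that
\begin{equation}
P>0.075\ ,\qquad |D|<0.025\ ,\qquad N\le P\ ,\qquad c<\tfrac12\ ,
\label{first}
\end{equation}
where the last inequality holds since otherwise $N^2\le(P^2+D^2)/2<0.005$. Moreover,
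\begin{equation}
R(\sigma)-P=\cos\sigma\,\sin^2\frac\tau2\ge0\ ,\qquad |D|\le0.31|\tau|\ .
\label{PD}
\end{equation}
Now use the tangent bound\footnote{On $[0,1]$ the function $\arccos$ is concave, and the right-hand side is its tangent at $1/\sqrt2$. On $[-1,0]$ it is convex, and the bound holds at both endpoints.} $\arccos k\le\pi/4+1-\sqrt2\,k$, and put
\[
h=-\sqrt2\cos5\sigma\ ,\qquad \Phi=R_0-R(\sigma)+j(h-1)\ .
\]
Then (\ref{ineq}) follows from
\begin{equation}
jh(1-w^5)+\sqrt2\,jc^5\le\Phi+R(\sigma)-N\ .
\label{red}
\end{equation}
\par
The quantity $\Phi$ is nonnegative. Let $\varphi=\pi/4-\sigma$, so that $|\varphi|\le\pi/4$, and let $F(\psi)=1-\cos\psi+\psi-\sin\psi$. The definition of $p$ gives the identities
\begin{equation}
\begin{gathered}
h=1+5\varphi-F(5\varphi)\ ,\qquad R(\sigma)=R_0+5j\varphi-\frac{F(\varphi)}{\sqrt8}\ ,\\
\Phi=\frac{F(\varphi)}{\sqrt8}-jF(5\varphi)\ .
\end{gathered}
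\label{ident}
\end{equation}
For $\varphi\le0$ one has $F(5\varphi)\le25\varphi^2/2$ and
\[
F(\varphi)\ge\frac{\varphi^2}{2}-\frac{|\varphi|^3}{6}-\frac{\varphi^4}{24}\ge0.34\,\varphi^2\ ,
\]
so $\Phi\ge(0.120-0.111)\varphi^2$. For $\varphi\ge0$ note that $F''(\psi)=\cos\psi+\sin\psi$ is at most $\sqrt2$ everywhere and at least $1$ on $[0,\pi/2]$. Hence $F(\varphi)\ge\varphi^2/2$ and $F(5\varphi)\le25\varphi^2/\sqrt2$, so $\Phi\ge(0.176-0.156)\varphi^2$.
\par
If $h\le0$, this already proves (\ref{red}), because (\ref{first}) and (\ref{PD}) give
\[
R(\sigma)-N\ge P-N=\frac{c\,(P^2-D^2)}{P+N}\ge0.025\,c\ge\sqrt2\,jc^5\ .
\]
If $h>0$, then $k\ge-c^5>-1/32$ and $j\arccos k<0.0142$. So (\ref{ineq}) holds unless $N>0.089$, which I now assume. From $N^2\le w(P^2+D^2)\le0.0994^2\,w$ one gets $c<1/5$. From $R(\sigma)\ge P>0.089>R(0.91)$ and the concavity of $R$ one gets $\sigma<0.91$, and so $\cos\sigma>0.61$. Since $\sin^2(\tau/2)\ge0.237\tau^2$ for $|\tau|\le\pi/4$, (\ref{PD}) yields
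\[
4\big(R(\sigma)^2-P^2\big)\ge4\cdot0.178\cdot0.61\cdot0.237\,\tau^2\ge0.1\,\tau^2\ge D^2\ .
\]
As $c<w/4$, it follows that $N\le\sqrt w\,R(\sigma)$. Therefore
\[
R(\sigma)-N\ge R(\sigma)\Big(\frac c2+\frac{c^2}8\Big)\ge\frac{R(\sigma)\,c}{2}+\sqrt2\,jc^5\ .
\]
Also $1-w^5\le5c-8c^2$ for $c\le1/5$. Thus (\ref{red}) follows from
\begin{equation}
Lc-8jhc^2\le\Phi\ ,\qquad L=5jh-\tfrac12R(\sigma)\ .
\label{last}
\end{equation}
For $h\le1$ this is true, since $L<0.0441-0.0445<0$. The remaining case $h>1$ means $0<\varphi<\pi/10$. There (\ref{ident}) and the bounds $F(5\varphi)\ge25\varphi^2/2$, $F(\varphi)\le\varphi^2/\sqrt2$ give
\[
L\le-0.0042+0.199\,\varphi-0.42\,\varphi^2\le0.115\,\varphi\ .
\]
The left-hand side of (\ref{last}) is then at most $(0.115\,\varphi)^2/(32j)<0.047\,\varphi^2$. On the other hand, on $[0,\pi/2]$,
\[
1+\psi-\frac{\psi^2}2-\frac{\psi^3}6\le F''(\psi)\le1+\psi-\frac{\psi^2}2\ .
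\]
Integrating twice and inserting the result in (\ref{ident}), one finds for $0<\varphi<\pi/10$
\[
\Phi\ge(0.0666-0.125\,\varphi+0.213\,\varphi^2)\,\varphi^2\ge0.048\,\varphi^2\ .
\]
This proves (\ref{last}) and completes the proof of (I).
\par
I turn to (II). Mixing models does not increase $\Delta$ beyond the largest of their values, so the state may be taken pure. It is then supported on two qubits, to which the measurements can be compressed. A two-outcome qubit measurement is a spin measurement followed by local random processing.\footnote{Its observable is $\alpha_0\mathbf 1+\alpha_1\,\bm x\cdot\bm\sigma$ with $\alpha_1\ge0$ and $|\alpha_0|+\alpha_1\le1$. One keeps the spin outcome with probability $\alpha_1$, and otherwise outputs an independent sign with mean $\alpha_0/(1-\alpha_1)$.} If the randomness of this processing is independent of the distant setting, it does not increase $\Delta$. In the Schmidt basis, after reflecting the second coordinate of $\bm y$, the moments to be reproduced are
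\begin{equation}
\av A=mx_3\ ,\qquad \av B=my_3\ ,\qquad \av{AB}=s\,\bm x\cdot\bm y+(1-s)x_3y_3\ ,
\label{qubit}
\end{equation}
where $m,s\ge0$ and $m^2+s^2=1$.

In three dimensions one can \emph{tilt} the hemisphere model by multiplying the density of $\bm g$ by $1+\kappa g_3/|\bm g|$, where $|\kappa|\le1$. This leaves unchanged the probability of every event symmetric under $\bm g\to-\bm g$, and gives $\av{\sgn(\bm g\cdot\bm x)}=\kappa x_3/2$. I mix the following three models, with weights $z_0,z_1,z_2$:
\begin{itemize}
\item the local model with independent outcomes of means $x_3$ and $y_3$;
\item the tilted hemisphere model;
\item the model (a)--(c) before adjustment, with the tilt applied in (c) only. It still obeys (\ref{key}).
\end{itemize}
The marginals of the mixture are $m'x_3$ and $m'y_3$, with
\[
m'=z_0+\kappa\Big(\frac{z_1}{2}+\frac{z_2}{40}\Big)\ .
\]

For $s\ge50/51$ choose $z_0=1-s$, $z_1=50(1-s)$ and $z_2=s-z_1$. At $\kappa=0$ one has $m'=1-s\le m$. At $\kappa=1$, since $1-s\ge m^2/2$,
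\[
m'\ge\tfrac1{40}+24(1-s)\ge\tfrac1{40}+12m^2\ge m\ .
\]
So some $\kappa$ makes the marginals exact. The correlators are wrong by at most $z_1\bar\eps+z_2e_{xy}$. After adjustment to (\ref{qubit}), the bounds (\ref{adjust}) and (\ref{key}) give
\[
\Delta\le z_1\bar\eps+z_2\eps=s\eps+50(1-s)(\bar\eps-\eps)\le\eps\ .
\]

For $s<50/51$ choose $z_2=0$, $z_1=\max\{0,(s-\eps)/(1-\bar\eps)\}$ and $z_0=1-z_1$. The mixture is now local. One has $z_1\le s$ because $s\bar\eps<\eps$. Using $|\bm x\cdot\bm y-x_3y_3|\le1$, the correlators are wrong by at most $(s-z_1)+z_1\bar\eps\le\eps$. As $\kappa$ varies, $m'$ covers the interval $[1-\frac32z_1,\,1-\frac12z_1]$, and $m$ is within $\eps/2$ of this interval. On one side, $s\le\eps+z_1$ implies
\[
1-m\le s^2\le\eps^2+(1+\eps)z_1\le\tfrac12\eps+\tfrac32z_1\ .
\]
On the other side, either $z_1=0$ and $m\le1$, or
\[
m+\tfrac12z_1\le m+0.634(s-\eps)\le\sqrt{1+0.634^2}-0.634\,\eps<1+\tfrac12\eps\ .
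\]
By (\ref{adjust}) the adjustment changes each outcome with probability at most $\eps/4$. Hence $\Delta\le\eps$, and (II) is proved.
\par
For (III), the first upper bound is given by the hemisphere model. Its correlators can also be made exact by changing only the outcome of $B$, with probability at most $\bar\eps/2$, which gives $\Delta_x=0$ and $\Delta_y\le2\bar\eps$. The lower bounds adapt the known construction of Feige and Schechtman \cite{FS}. They rest on Borell's inequality \cite{Borell}: if $X,Y$ are jointly Gaussian standard vectors in $\mathbb R^n$ with $\mathbb E\,X_iY_l=\delta_{il}\cos\theta$, $0\le\theta\le\pi/2$, and $f_1,f_2:\mathbb R^n\to[-1,1]$ have mean zero, then
\begin{equation}
\mathbb E\,f_1(X)f_2(Y)\le1-2\theta/\pi\ .
\label{borell}
\end{equation}
Take as settings a finite $\xi$-net of the unit sphere, symmetric under $\bm x\to-\bm x$. Let $X\mapsto[X]$ be an odd measurable map to a point of the net within $\xi$ of $X/|X|$. Then $\mathbb E\,[X]\cdot[Y]=\cos\theta+o(1)$ as $n\to\infty$ and $\xi\to0$.

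Suppose that a local model $A_x,B_y$ is within $\eta$ of $\bm x\cdot\bm y$ on the net. For each value of the hidden variable apply (\ref{borell}), with $\theta=\theta_*$, to the odd functions
\[
f_1(X)=\tfrac12\big(A_{[X]}-A_{-[X]}\big)\ ,\qquad f_2(Y)=\tfrac12\big(B_{[Y]}-B_{-[Y]}\big)\ .
\]
Averaging gives $\cos\theta_*-\eta-o(1)\le1-2\theta_*/\pi$, that is, $\eta\ge\bar\eps-o(1)$.

Suppose next that an exact model has $A_{xy}=A_x$. For signs $\alpha,\alpha'$,
\[
\alpha A_{\alpha x}B_{\alpha x,y}+\alpha'A_{\alpha'x'}B_{\alpha'x',y}\le1+\alpha\alpha'A_{\alpha x}A_{\alpha'x'}+|B_{\alpha x,y}-B_{\alpha'x',y}|\ .
\]
Let $X,X'$ have correlation $\cos2\theta_*$, noting that $2\theta_*<\pi/2$. The vector $Y=(X+X')/(2\cos\theta_*)$ is standard and has correlation $\cos\theta_*$ with both. Put $x=[X]$, $x'=[X']$, $y=[Y]$, and average over the signs, the Gaussian vectors and the hidden variable. Applying (\ref{borell}) to $f_1(X)f_1(X')$ gives
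\[
2\cos\theta_*-o(1)\le2-4\theta_*/\pi+\max_y\Delta_y\ .
\]
Thus $\max_y\Delta_y\ge2\bar\eps-o(1)$, which proves (III). Since a trace-norm error $\eta_{xy}$ changes a correlator by at most $\eta_{xy}$, there are correlation tests in high dimension which tolerate any errors $\eta_{xy}\le\eta<\bar\eps$. The bound of \cite{Alicki} reaches only $\eta<\eps$.
\par
The optimality of the CHSH test in terms of $\Delta$ survives moderate white noise. At the visibility $\nu_0=2\sqrt2/\pi\approx0.90$, the function $\nu_0\cos\theta-1+2\theta/\pi$ is concave on $[0,\pi/2]$. Its maximum is $(\sqrt2\nu_0-1)/2$, at $\theta=\pi/4$, and its endpoint values are smaller in modulus. So the adjusted hemisphere model reproduces $\nu_0\,\bm x\cdot\bm y$ with $\Delta\le(\sqrt2\nu_0-1)/2$. Mixing it with the model of (I), and comparing with (\ref{chsh}), shows that for all $\nu_0\le\nu\le1$ the threshold for the correlators $\nu\,\bm x\cdot\bm y$ is exactly $(\sqrt2\nu-1)/2$.
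\par
For the data discussed in \cite{Alicki}, $S=2.0732$ and $\sum\delta_\mu=0.0305$. By (\ref{chsh}), a classical explanation is excluded if $\Delta<0.0183$. Such a bound needs an independent calibration or an assumption about the device, since the models constructed above have all $\delta_\mu=0$. Statement (II) gives the ceiling for any improved version of this experiment: no choice of the state, of the two-outcome measurements or of the inequality can raise its tolerance above $\eps$, about eleven times the value achieved. The arguments given here do not cover measurements with more than two outcomes, or inequalities with marginal terms when both systems are larger than a qubit. They also leave open whether, for the singlet itself, the threshold in terms of $\eta$ equals $\eps$, a question raised in the language of mixed-angle tests in \cite{Llamas}.

\end{document}
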